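\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\DEST}{\mathrm{DEST}}
\newcommand{\SDT}{\mathrm{SDT}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Paradox and Stability in Double Extension Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Double extension set theory is a type-free system that keeps classical logic
and allows every formula of set theory to determine an object. It avoids the
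Russell paradox by using two membership relations. Kisielewicz proposed three
versions of the theory. Holmes refuted two of them and showed that the third
interprets ZF. The consistency of the third has been open since 1998. In the
first part of this paper we show that it is inconsistent. The contradiction
needs only its extensionality axiom and comprehension without parameters. In
the second part we show that the comprehension principle itself is consistent,
relative to ZF. We replace the extensionality axiom and obtain a theory, with
the full comprehension principle and a universal set, whose theorems about
pure sets are exactly those of ZF.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Na\"ive comprehension says that every condition determines an object, and that
this object lies in the range of the variables used to state the condition. It
is the simplest account of classes, and in classical logic it is
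contradictory. A central problem of type-free logic is to find out how much of
it can be kept in a system that is strong enough for mathematics.

Most proposals restrict either the conditions or the logic.\footnote{See
\cite{forster} for set theories with a universal set, \cite{feferman84} for a
survey of type-free theories, and \cite{flo} for the difficulties that
extensionality causes in non-classical logics.} Aitken and Barrett~\cite{ab}
object to the first course. They ask for a universal class that belongs to
itself and for comprehension free of artificial limits, and they sort the
traditional rules of inference into a stable collection and a paradoxical one.
In their setting the paradoxical rules include excluded middle and an internal
form of \emph{modus ponens}. So the second course is also costly.

Kisielewicz~\cite{k89,k98} proposed a third course. The logic is classical,
and every formula of set theory determines an object. There are, however, two
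membership relations, and a condition stated with one of them fixes the
members of an object in the sense of the other. He asked whether the resulting
system is consistent, and whether mathematics can be based on this one
comprehension principle. Holmes~\cite{h04} found contradictions in two of
Kisielewicz's three systems. He then showed that the remaining one, now called
\emph{double extension set theory} or $\DEST$, interprets $\ZF$~\cite{h05}.
Thus $\DEST$ appeared to offer classical logic, a universal set, a nearly
na\"ive comprehension principle, and ordinary mathematics all at once. Its
consistency was left open, and is recorded as open in the survey~\cite{sep}.
To our knowledge, no model was known even for the comprehension principle
alone.

This paper settles both matters. The first part
(Sections~\ref{s3}--\ref{s5}) shows that $\DEST$ is inconsistent. The paradox
uses only the extensionality axiom of $\DEST$ and instances of comprehension
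with no parameters, so it cannot be avoided by restricting parameters more
severely (Theorem~\ref{paradox}).

The second part (Sections~\ref{s6}--\ref{s8}) shows that Kisielewicz's
comprehension principle survives. We keep every axiom of $\DEST$ except
extensionality, and put three other axioms in its place. Comprehension remains
the only means of forming sets. The new theory proves all the axioms of $\ZF$
for its pure sets, and it proves nothing about them that $\ZF$ does not
(Theorem~\ref{conservative}). In particular it is consistent if $\ZF$ is. The
two parts can be read independently.

\section{Double Extensions}\label{s2}

The language has equality and two binary relations $\in_0$ and~$\in_1$. We
argue in an arbitrary structure for this language. Its elements are called
\emph{objects} and its subsets \emph{classes}. Throughout, $i$ is $0$ or $1$,
and $j=1-i$.

Each object $a$ has two \emph{extensions}, $e_i(a)=\{x : x\in_i a\}$. It is
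\emph{regular} if $e_0(a)=e_1(a)$. A \emph{uniform formula} is a formula in
the ordinary language of set theory, with $=$ and a single symbol~$\in$. Such
a formula $\varphi$ can be read in two \emph{senses}: $\varphi^i$ is the
result of replacing $\in$ everywhere by $\in_i$. If $\varphi(x)$ is uniform,
possibly with parameters, then $[\varphi]_i$ is the class of objects that
satisfy~$\varphi^i$.

\begin{definition}
An \emph{abstract} of a uniform formula $\varphi(x)$ is an object $a$ such that
\[
e_0(a)=[\varphi]_1 \qquad\text{and}\qquad e_1(a)=[\varphi]_0 .
\]
\end{definition}

The theory $\DEST$ has the following axioms.\footnote{The two relations are
written $\in$ and $\epsilon$ in~\cite{h04,h05}. The Regularity Axiom is
unrelated to the axiom of foundation. It is not used in the paradox, which
therefore does not depend on how this axiom is worded.}

\begin{axiom}[Comprehension]
Every uniform formula whose parameters are regular has an abstract.
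\end{axiom}

\begin{axiom}[Mixed Extensionality]
If $e_0(a)=e_1(b)$, then $a=b$.
\end{axiom}

\begin{axiom}[Regularity]
Suppose that both extensions of $b$ consist of regular objects. If an
extension of $a$ is included in an extension of~$b$, then $a$ is regular.
\end{axiom}

An abstract $V$ of $x=x$ is regular and contains every object, itself
included. An abstract $a$ of the Russell formula $x\notin x$ satisfies
$a\in_0 a \leftrightarrow a\notin_1 a$, which shows only that $a$ is not
regular. This escape works because the formula treats self-membership in the
same way in both senses. The next lemma shows what would happen otherwise.

\begin{lemma}[Symmetry]\label{symmetry}
Assume Comprehension. If $\theta$ is a uniform sentence with regular
parameters, then $\theta^0$ and $\theta^1$ have the same truth value.
\end{lemma}

\begin{proof}
Suppose that $\theta^i$ is true and $\theta^j$ is false. Let $a$ be an
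abstract of $x\in x\leftrightarrow\theta$. Then
$a\in_j a\leftrightarrow a\in_i a$ and $a\in_i a\leftrightarrow a\notin_j a$,
a contradiction.
\end{proof}

So no sentence can tell the two senses apart. Nevertheless
Holmes~\cite{h05} discovered that they differ in $\DEST$: the ordinals in one
sense form a proper initial segment of the ordinals in the other. Our paradox
comes from an abstract that detects this difference by inspecting its own
members. For $\DEST$ itself, Holmes's theorem and the short argument of
Section~\ref{s5} are enough. The next two sections follow his idea of
comparing the two classes of ordinals, but make the comparison without
parameters and without Regularity.

\section{Pairs and Names}\label{s3}

In Sections~\ref{s3}--\ref{s5} we assume only Mixed Extensionality and
Comprehension for formulas without parameters. Distinct objects may have the
same members in a given sense, so the usual definitions need some care.

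\begin{definition}
A \emph{doubleton} of $x,y$ is an object whose members are exactly $x$
and~$y$. A \emph{singleton} of $x$ is a doubleton of $x,x$. A \emph{pair} of
$x,y$ is a doubleton of $s,d$, where $s$ is a singleton of $x$ and $d$ is a
doubleton of $x,y$. The objects $x$ and $y$ are \emph{pairable} if there is a
pair of $x,y$ and a pair of~$y,x$.
\end{definition}

These notions are expressed by uniform formulas. We speak of $i$-singletons
and $i$-pairs when they are read in sense~$i$.

\begin{lemma}\label{pairs}
\leavevmode
\begin{enumerate}
\item[(i)] If $q$ is an $i$-pair of $x,y$ and an $i$-pair of $x',y'$, then
$x=x'$ and $y=y'$.
\item[(ii)] If $q$ is a $0$-pair of $x,y$ and $q'$ is a $1$-pair of $x,y$,
then $q=q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In sense $i$, the only object that belongs to every member of $q$ is $x$,
and the objects that belong to some member of $q$ are $x$ and~$y$.

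(ii) Mixed Extensionality identifies the two singletons of $x$, then the two
doubletons of $x,y$, and finally $q$ and~$q'$.
\end{proof}

\begin{definition}
An object $a$ is \emph{named} if there is a uniform formula $\delta(x)$
without parameters such that $[\delta]_0=[\delta]_1=\{a\}$.
\end{definition}

\begin{lemma}\label{names}
Let $\varphi$ and $\delta$ be uniform formulas without parameters.
\begin{enumerate}
\item[(i)] If $[\varphi]_0=[\varphi]_1$, then in each sense an abstract of
$\varphi$ is the only object with this extension, and it is named.
\item[(ii)] Any two named objects are pairable in both senses.
\item[(iii)] If $[\delta]_0=\{y\}$ and $y$ has a $0$-singleton, then $y$ is
named.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a$ be the abstract. If $e_i(b)=[\varphi]_i$, then $e_i(b)=e_j(a)$, so
$b=a$. Hence $\forall z\,(z\in x\leftrightarrow\varphi(z))$ names~$a$.

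(ii) If $\delta_1$ and $\delta_2$ name $x$ and $y$, then (i) applies to
$\delta_1\vee\delta_2$. It gives a named object that is a doubleton of $x,y$
in both senses. Three applications give a pair.

(iii) Let $s$ be a $0$-singleton of $y$, and let $d$ be an abstract
of~$\delta$. Then $e_0(s)=\{y\}=e_1(d)$, so $s=d$. Therefore
$[\delta]_1=e_0(d)=\{y\}$.
\end{proof}

\section{Ordinals}\label{s4}

Let $L(y,x,r)$ be the uniform formula saying that some pair of $y,x$ is a
member of~$r$. We will need least solutions for only four formulas in the
variable $x$, with parameters $u$ and $v$. We call them the \emph{test
formulas}:
\begin{align*}
T_1(x,u,v)&:\quad x\in u\wedge x\notin v,\\
T_2(x,u,v)&:\quad \neg\bigl(x\in u\wedge\forall y\,(y\in x\rightarrow L(y,x,v))\bigr),\\
T_3(x,u,v)&:\quad \neg L(x,u,v),\\
T_4(x,u,v)&:\quad \text{$x$ and $u$ are not pairable.}
\end{align*}
Write $x\le a$ for $x\in a\vee x=a$. An object is \emph{transitive} if the
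members of its members are among its members.

\begin{definition}\label{ordinal}
The uniform formula $O(a)$, read ``$a$ is an \emph{ordinal}'', is the
conjunction of the following.
\begin{enumerate}
\item[(O1)] Every $x\le a$ is transitive, is not a member of itself, and is
the only object with exactly its members.
\item[(O2)] Any $x,y\le a$ are pairable, and satisfy $x\le y$ or $y\le x$.
\item[(O3)] For each test formula and all $u,v$, if it has a solution
$x\le a$, then it has a solution $x\le a$ none of whose members is a solution.
\end{enumerate}
Let $A_i=[O]_i$.
\end{definition}

The formula $O$ has no parameters. The variables $u$ and $v$ in (O3) are
bound, and range over all objects, regular or not.

\begin{lemma}\label{ordinals}
The following hold in each sense. Members of ordinals are ordinals. The
ordinals are strictly linearly ordered by membership, and any two are
pairable. If a test formula, with any parameters, is satisfied by an ordinal,
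then it is satisfied by a least ordinal.
\end{lemma}

\begin{proof}
Let $b$ be a member of an ordinal $a$. Every $x\le b$ satisfies $x\le a$, so
$b$ inherits (O1) and (O2). Suppose that $x\le b$ solves a test formula, and
let $x'\le a$ be a solution as in (O3). Then $x\notin x'$, so $x'\le x$, and
hence $x'\le b$. Thus $b$ is an ordinal.

Now let $a$ and $b$ be any ordinals. We claim that there is $c\le b$ whose
members are exactly the common members of $a$ and~$b$, and such that $c=b$ or
$c\notin a$. If every member of $b$ is in $a$, take $c=b$. Otherwise use $T_1$
to choose $c\in b$ with $c\notin a$ and with all its members in~$a$. If $x$ is
a common member of $a$ and~$b$, then $c\le x$ would give $c\in a$, so
$x\in c$. This proves the claim. Likewise there is $d\le a$ with the same
members, such that $d=a$ or $d\notin b$. By (O1), $c=d$. If $c\ne b$ and
$d\ne a$, then $c\in b$ and $d\notin b$, which is absurd. Hence $b\le a$ or
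$a\le b$.

Membership is transitive and irreflexive on the ordinals by (O1). The
remaining assertions now follow from (O2) and (O3).
\end{proof}

Fix an abstract $\Omega$ of $O$, so that $e_i(\Omega)=A_j$. Each sense can see
the ordinals of the other by means of~$\Omega$. A second abstract lets it see
their order.

\begin{proposition}\label{comparable}
Either $A_0\subseteq A_1$ or $A_1\subseteq A_0$.
\end{proposition}

\begin{proof}
Let $K=A_0\cap A_1$. Let $r$ be an abstract of the formula saying of $q$ that
it is a pair of $y,x$ for some ordinal $x$ and some $y\in x$. For $x,y\in K$,
\begin{equation}\label{sees}
L^i(y,x,r)\quad\text{if and only if}\quad y\in_j x .
\end{equation}
Indeed, $y,x$ have a pair in each sense, and by Lemma~\ref{pairs}(ii) all
these pairs are a single object~$q$. By Lemma~\ref{pairs}(i), $q\in_i r$ if
and only if $y\in_j x$.

Let $I_i$ be the initial segment of $A_i$ below the least solution in $A_i$ of
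$T_2^i(x,\Omega,r)$, or all of $A_i$ if there is no solution. Then
$I_i\subseteq K$. By~\eqref{sees}, $e_i(x)\subseteq e_j(x)$ for every
$x\in I_i$. So the elements of $H=I_0\cap I_1$ are regular, and it follows
that $H$ is an initial segment of both $A_0$ and~$A_1$. If $H=A_i$ for some
$i$, we are done. Suppose not.

We claim that $A_i\setminus H$ has an $\in_i$-least element. If
$I_i\subseteq I_j$, then $H=I_i$, and the least solution of $T_2^i$ will do.
Otherwise $K\not\subseteq I_j$. Then $I_j\ne A_j$, so $I_j=e_j(m)$ for some
$m\in A_j$. The test formula $T_1^j(x,\Omega,m)$ gives an $\in_j$-least
element $k$ of $K\setminus I_j$. For $x\in K$ we have
\[
x\in I_j \iff x\in_j k \iff L^i(x,k,r).
\]
Thus $T_3^i(x,k,r)$ has a solution in $I_i$. Its least solution in $A_i$ also
lies in~$I_i$, and is the least element of $A_i\setminus H$. This proves the
claim.

Let $c_i$ be this least element. Then $e_0(c_0)=H=e_1(c_1)$. By Mixed
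Extensionality, $c_0$ and $c_1$ are one regular object $c$, and $c\in K$.
By~\eqref{sees}, $c$ does not satisfy $T_2^i(x,\Omega,r)$ for either~$i$. Its
members lie in $I_i$, so $c\in I_i$ for both~$i$. Hence $c\in H$, a
contradiction.
\end{proof}

The next proposition is a version of the Burali-Forti argument.

\begin{proposition}\label{different}
$A_0\ne A_1$.
\end{proposition}

\begin{proof}
Suppose that $A_0=A_1$. By Lemma~\ref{names}(i), $\Omega$ is named, and is the
only object with its extension. We work in sense~$0$. The members of $\Omega$
are exactly the ordinals. No ordinal belongs to itself, so
$\Omega\notin\Omega$.

Every ordinal is pairable with $\Omega$. Otherwise $T_4$ gives a least
ordinal $y$ that is not. Since $\Omega$ is named, $y$ is the only solution of
a formula without parameters. It has a singleton, since it is pairable with
itself. So $y$ is named by Lemma~\ref{names}(iii), which contradicts
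Lemma~\ref{names}(ii). Also $\Omega$ is pairable with itself, by
Lemma~\ref{names}(ii).

With Lemma~\ref{ordinals}, these facts give (O1) and (O2) for~$\Omega$. For
(O3), take the least ordinal solution if there is one, and $\Omega$ itself
otherwise. So $\Omega$ is an ordinal and $\Omega\in\Omega$, a contradiction.
\end{proof}

\section{The Paradox}\label{s5}

\begin{theorem}\label{paradox}
Mixed Extensionality is inconsistent with Comprehension for formulas without
parameters.
\end{theorem}

\begin{proof}
The axioms are unchanged when the two senses are exchanged. So by
Propositions~\ref{comparable} and~\ref{different} we may assume that
$A_0\subsetneq A_1$. Fix $w\in A_1\setminus A_0$. Consider the uniform
formulas
\[
U(x):\ \forall y\,(y\in x),
\qquad\qquad
S(x):\ \forall y\,(O(y)\rightarrow y\in x).
\]
By Mixed Extensionality, $[U]_0=[U]_1=\{V\}$. Since $V$ belongs to itself, it
is not an ordinal in either sense. In particular $w\ne V$.

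Exactly one of the two formulas
\[
x\in x\leftrightarrow S(x),
\qquad\qquad
x\notin x\leftrightarrow S(x)
\]
is false of $w$ in sense~$0$. Call it $\psi(x)$. Let $a$ be an abstract of
\[
\varphi(x):\quad O(x)\vee U(x)\vee\psi(x).
\]
This formula has no parameters, since $w$ was used only to choose between two
formulas.

We have $A_0\subseteq A_1\subseteq[\varphi]_1=e_0(a)$, so $S^0(a)$ is true. On
the other hand, $w\notin[\varphi]_0=e_1(a)$ and $w\in A_1$, so $S^1(a)$ is
false. In particular $a\ne V$, so $U(a)$ is false in both senses. Moreover $V$
is a member of $a$ in both senses, so $O(a)$ is false in both senses by
Lemma~\ref{ordinals}. Therefore
\[
a\in_1 a\leftrightarrow\psi^0(a)
\qquad\text{and}\qquad
a\in_0 a\leftrightarrow\psi^1(a).
\]
If $\psi$ is the first of the two formulas, these become
\[
a\in_1 a\leftrightarrow a\in_0 a
\qquad\text{and}\qquad
a\in_0 a\leftrightarrow a\notin_1 a .
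\]
If it is the second, they become
\[
a\in_1 a\leftrightarrow a\notin_0 a
\qquad\text{and}\qquad
a\in_0 a\leftrightarrow a\in_1 a .
\]
Either way we have a contradiction.
\end{proof}

\begin{corollary}
$\DEST$ is inconsistent.
\end{corollary}

\begin{remark}
Holmes~\cite{h04} showed that Comprehension without parameters is inconsistent
with ordinary extensionality for arbitrary objects. That principle is not an
axiom of $\DEST$, and it is not used above.
\end{remark}

\section{A Stable Theory}\label{s6}

We now drop Mixed Extensionality and restore the full Comprehension Axiom. The
following three axioms concern only which objects are equal and which are
regular.

\begin{axiom}[Weak Extensionality]
If $a$ is regular and $e_i(b)=e_i(a)$ for some $i$, then $a=b$. If
$e_i(a)=e_i(b)$ for both $i$, then $a=b$.
\end{axiom}

\begin{axiom}[Singleton]
An object that has both a $0$-singleton and a $1$-singleton is regular.
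\end{axiom}

\begin{axiom}[Transfer]
Let $\varphi$ be uniform with regular parameters. If $[\varphi]_i$ contains an
object that has an $i$-singleton, then it contains a regular object.
\end{axiom}

\begin{definition}
The \emph{stable double extension theory} $\SDT$ consists of Comprehension,
Regularity, Weak Extensionality, Singleton, and Transfer.\footnote{Transfer is
modeled on the transfer principle of Nelson~\cite{nelson} and the reflection
scheme of Feferman~\cite{feferman69}.}
\end{definition}

In $\SDT$ abstracts are unique. Every regular object $y$ has a regular
singleton $\{y\}$, the abstract of $x=y$, and has no other singleton in either
sense. For the rest of this section we work in a model of $\SDT$.

\begin{definition}
An object is \emph{small} if it is regular and all its members are regular.
Let $\cR$ be the structure consisting of the regular objects, their common
membership relation, and a predicate for the small objects.
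\end{definition}

Let $\Sigma(x)$ be the uniform formula saying that $x$ has a singleton. Let
$\Sigma^+(x)$ say that every member of $x$ has a singleton. Let $\cS_i$ be the
structure with domain $[\Sigma]_i$, relation $\in_i$, and the predicate
defined by $\Sigma^+$ in sense~$i$.

\begin{lemma}\label{elementary}
$\cR$ is an elementary substructure of both $\cS_0$ and $\cS_1$.
\end{lemma}

\begin{proof}
A small object satisfies $\Sigma^+$ in both senses. Conversely, if a regular
object satisfies $\Sigma^+$ in one sense, then it does so in both by
Lemma~\ref{symmetry}, and it is small by the Singleton Axiom. So $\cR$ is a
substructure of~$\cS_i$.

Given a formula $\chi$ in the language of $\cR$, let $\chi'$ be the uniform
formula obtained by restricting its quantifiers to $\Sigma$ and replacing the
predicate by~$\Sigma^+$. Read in sense $i$, the formula $\chi'$ says that
$\chi$ holds in~$\cS_i$. Transfer, applied to the formulas $\chi'$, is now the
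Tarski--Vaught criterion.
\end{proof}

\begin{lemma}\label{small}
Let $\varphi$ be uniform with regular parameters. If $[\varphi]_0$ and
$[\varphi]_1$ consist of regular objects, then they are equal, and the
abstract of $\varphi$ is small.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{symmetry} to $\varphi(y)$ for each regular~$y$.
\end{proof}

\begin{proposition}\label{zfa}
Regard the small objects as sets and the other regular objects as atoms. Then
$\cR$ satisfies extensionality for sets and the axioms of empty set, pairing,
union, power set, separation, replacement, and infinity.
\end{proposition}

\begin{proof}
Extensionality follows from Weak Extensionality. For the other axioms we apply
Lemma~\ref{small}. For the empty set and pairing, use $x\ne x$ and
$x=p\vee x=q$. Now let $a$ be small. For union, use
$\exists y\,(y\in a\wedge\Sigma^+(y)\wedge x\in y)$. For power set, use
$\forall y\,(y\in x\rightarrow y\in a)$, whose solutions in either sense are
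small by Regularity. For separation by a formula $\chi$, use
$x\in a\wedge\chi'(x)$ and Lemma~\ref{elementary}.

For replacement, suppose that for each $y\in a$ there is exactly one $x$ such
that $\chi(y,x)$ holds in~$\cR$. By Lemma~\ref{elementary}, this $x$ is also
the only solution in~$\cS_i$. So Lemma~\ref{small} applies to
$\Sigma(x)\wedge\exists y\,(y\in a\wedge\chi'(y,x))$.

For infinity, call an object $z$ \emph{closed} if $\emptyset\in z$ and every
singleton of a member of $z$ is a member of~$z$. Let $\varphi(x)$ say that $x$
has a singleton and belongs to every closed object. Let $s$ be the abstract
of~$\Sigma$, so that $e_i(s)=[\Sigma]_j$ contains all regular objects. If
$y\in_i s$ has an $i$-singleton, then $y$ is regular by the Singleton Axiom,
and that singleton is the regular object $\{y\}$. Thus $s$ is closed in each
sense. It follows that $[\varphi]_i\subseteq[\Sigma]_i\cap[\Sigma]_j$, which
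consists of regular objects. So the abstract of $\varphi$ is small. It
contains $\emptyset$ and is closed under $y\mapsto\{y\}$. This is Zermelo's
axiom of infinity, which gives the usual one by replacement.
\end{proof}

The axioms in Proposition~\ref{zfa} suffice to build the von Neumann hierarchy
from the empty set inside $\cR$. Call its elements the \emph{pure sets}. The
usual proof of the relative consistency of foundation gives the following.

\begin{corollary}\label{zf}
$\SDT$ proves each axiom of $\ZF$ relativized to the pure sets.
\end{corollary}

\begin{remark}
By Lemma~\ref{elementary}, any class definable in $\cR$ is the class of
regular members, in either sense, of some object. For example, the operator
$f\mapsto f\circ f$ on pure functions, which is given in~\cite{ab} as an
instance of something missing from the set-theoretic universe, is represented
in this way by an object of~$\SDT$.
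\end{remark}

\section{Frames}\label{s7}

It remains to construct models of $\SDT$. The obstacle is a circularity: each
membership relation must provide extensions for the classes defined by the
other. We break the circle with structures so homogeneous that their definable
classes are known before their membership relation has been chosen.

Fix a countable model $N$ of $\ZF$ and an ordinal $\kappa$ of $N$ such that
$V_\kappa$, computed in~$N$, is an elementary substructure of~$N$. By the
reflection and compactness theorems, every consistent extension of $\ZF$ in
its own language has such a model (compare~\cite{feferman69}). We identify
each set of $N$ with the collection of its members. The word \emph{definable}
will mean definable in $N$ with parameters from~$V_\kappa$.

In $N$, define by recursion on rank the proper class $C$ of all pairs
$(\varepsilon,a)$ such that $\varepsilon\in\{0,1\}$ and $a$ is a set included
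in~$C$.\footnote{This coding of sets and their complements is that of Church
and Oswald; see \cite{church,forster}.} Put
\[
|(0,a)|=a,\qquad |(1,a)|=C\setminus a,\qquad
R=C\cap V_\kappa,\qquad \Delta=C\setminus R .
\]
The map $c\mapsto|c|$ is injective, and $R$ is a set of~$N$.

\begin{lemma}\label{dichotomy}
If $D\subseteq C$ is definable, then either $D$ is an element of $V_\kappa$,
in which case $D\subseteq R$, or $D\cap\Delta$ is infinite.
\end{lemma}

\begin{proof}
If $D\cap\Delta$ is finite, then $D$ is a set of $N$. It is definable, so it
lies in $V_\kappa$ by elementarity.
\end{proof}

Let $Y$ be a countably infinite set disjoint from $N$, and let $M=C\cup Y$. A
field of subsets of $Y$ is \emph{atomless} if each nonempty member is the
disjoint union of two nonempty members. The nonempty members are then
infinite. A \emph{cell} of finitely many sets is an intersection obtained by
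taking each of them or its complement.

\begin{definition}\label{frame}
Let $\bB$ be an atomless field of subsets of $Y$ that separates points, and
let $Z\in\bB$ be different from $\emptyset$ and~$Y$. A pair
$(c,B)\in C\times\bB$ is an \emph{active code} if $B$ is none of $\emptyset$,
$Z$, $Y\setminus Z$,~$Y$. It is a \emph{passive code} if $c=(0,\emptyset)$ and
$\emptyset\ne B\subsetneq Z$.

A \emph{frame} consists of such $\bB$ and $Z$, together with maps
$t\colon Y\to C$ and $b\colon Y\to\bB$, such that for each nonempty
$B'\in\bB$ the set
\[
\{(t(y),b(y)) : y\in B'\}
\]
is the set of all active codes if $B'\subseteq Z$, and is the set of all
passive codes if $B'\cap Z=\emptyset$.
\end{definition}

A frame determines a single membership relation on $M$, whose extensions are
\[
e((0,a))=a,\qquad e((1,a))=M\setminus a,\qquad
e(y)=|t(y)|\cup b(y)\quad(y\in Y).
\]
Since $b(y)$ is always infinite and different from $Y$, we have the following.

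\begin{lemma}\label{framefacts}
In any frame, no element of $C$ shares its extension with another object. An
object whose extension is included in $C$ has the form $(0,a)$. The objects
that have singletons are exactly the elements of~$C$.
\end{lemma}

The \emph{shape} of a set $B\subseteq Y$ is the pair $s=(s_1,s_2)$ that
records whether $B$ is \emph{empty}, \emph{partial}, or \emph{full} on $Z$,
and likewise on $Y\setminus Z$. The \emph{profile} of a point $y\in Z$ is the
triple $(t(y),s,\iota)$, where $s$ is the shape of $b(y)$, and $\iota$ is $1$
if $y\in b(y)$ and $0$ if not. The profile of a point of $Y\setminus Z$ is a
fixed symbol~$*$.

Let $P$ be the countable set of possible profiles. It consists of $*$ and the
triples $(c,s,\iota)$ such that $c\in C$, at least one entry of $s$ is
partial, $\iota=0$ if $s_1$ is empty, and $\iota=1$ if $s_1$ is full. It does
not depend on $Y$ or on the frame.

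\begin{proposition}\label{qe}
For each uniform formula $\varphi(x)$ with parameters in $R$ there are a
definable class $C_\varphi\subseteq C$ and a set $P_\varphi\subseteq P$ such
that, in every frame, $\varphi$ defines the class
\[
C_\varphi\cup\{y\in Y : \text{the profile of $y$ is in }P_\varphi\}.
\]
\end{proposition}

\begin{proof}
The proof extends the usual elimination of quantifiers for atomless Boolean
algebras. View a frame as a structure with three sorts $N$, $Y$, and~$\bB$. It
carries the membership relation of $N$, the Boolean operations, the constant
$Z$, membership between $Y$ and $\bB$, and the maps $t$ and~$b$. Call a
formula \emph{basic} if it is a Boolean combination of formulas of the
following kinds:
\begin{enumerate}
\item[(a)] formulas of set theory, with quantifiers over $N$, in which terms
$t(y)$ may be substituted for free variables;
\item[(b)] $y=y'$, $y\in\tau$, and $\tau=\emptyset$, where $\tau$ is a Boolean
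term in $Z$, variables of sort $\bB$, and terms $b(y'')$.
\end{enumerate}
We show that every formula is equivalent to a basic formula, the same one in
all frames. It is enough to remove an existential quantifier from a
conjunction of formulas of these kinds and their negations.

A variable of sort $N$ occurs only in formulas of kind (a), so its quantifier
can be absorbed into one such formula.

Consider a variable $B$ of sort $\bB$. Form the cells of $Z$, the other
variables of sort $\bB$, and the terms $b(y)$ that occur. The conjuncts
involving $B$ depend only on whether $B$ is empty, partial, or full on each
nonempty cell, and on which of the finitely many mentioned points lie in~$B$.
Since $\bB$ is atomless and separates points, a nonempty cell can be divided
into nonempty members of $\bB$, each containing at most one mentioned point,
and at least two containing none. So $B$ can be made partial on the cell while
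containing any prescribed subset of the mentioned points in it. Choices on
different cells are independent. Hence the existence of $B$ depends only on
which cells are empty, which cells contain the mentioned points, and which of
those points are equal. This is expressed by a basic formula.

Finally, consider a variable $y$ of sort $Y$. If $y$ is equal to another
mentioned point, we can substitute. So, after dividing into cases, we may
assume that the conjunction says that $y$ differs from the other mentioned
points, and decides whether $y\in Z$. Apart from the inequations it has the
form
\[
y\in\tau(b(y))\ \wedge\ \chi(t(y),b(y)),
\]
where $y$ occurs only as shown, and the term $\tau$ is included in $Z$ or in
$Y\setminus Z$. Such a $y$ exists if and only if there is a code $(c,B)$,
active or passive respectively, with $\tau(B)\ne\emptyset$ and $\chi(c,B)$.
For sufficiency, note that $\tau(B)$ includes a nonempty member of $\bB$ that
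avoids the other mentioned points, and this member contains a point with the
code $(c,B)$. Being a code of a given kind is a basic condition. The
quantifiers on $B$ and $c$ can therefore be removed as above.

Now translate $\varphi$ into the three-sorted language by dividing each
variable into the cases $C$ and $Y$, and eliminate quantifiers. For $x\in C$
the result is a formula of set theory about $x$ and the parameters, since a
Boolean equation in $Z$ alone has the same truth value in every frame. For
$x\in Y$ it is a basic formula in the single point variable $x$, whose truth
value is determined by the profile of~$x$.
\end{proof}

\section{The Model}\label{s8}

We construct two frames $F_0$ and $F_1$ on the same set $M$, and identify their
copies of $C$ only along~$R$. Let $\Delta'$ be a new copy of $\Delta$, and put
\[
G=P\times P\times\bN,\qquad Y=\Delta'\cup G,
\]
where $N$, $\Delta'$, and $G$ are taken to be disjoint. Let $\sigma$ be the
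involution of $M$ that exchanges each element of $\Delta$ with its copy and
fixes $R\cup G$. If $e^{F_i}$ denotes extension in $F_i$, the two membership
relations of the model will be given by
\[
e_0(x)=e^{F_0}(x),\qquad e_1(x)=\sigma\bigl(e^{F_1}(\sigma x)\bigr).
\]
So $\sigma$ is an isomorphism from $(M,\in_1)$ to the membership structure
of~$F_1$.

We fix the profiles first. Define $\pi_i\colon Y\to P$ by
$\pi_i(p_0,p_1,n)=p_i$ on~$G$, and $\pi_i=*$ on~$\Delta'$. Let
$Z_i=\{y:\pi_i(y)\ne *\}$. The frame $F_i$ will have distinguished set $Z_i$,
and each $y$ will have profile $\pi_i(y)$ in it. By Proposition~\ref{qe}, a
uniform formula $\varphi$ with parameters in $R$ will then define in $F_i$ the
class
\[
D_i(\varphi)=C_\varphi\cup\pi_i^{-1}(P_\varphi),
\]
however the frame is completed. Thus $[\varphi]_0=D_0(\varphi)$ and
$[\varphi]_1=\sigma D_1(\varphi)$. A point $g\in G$ will be an abstract of
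$\varphi$ just in case
\begin{equation}\label{goal}
e^{F_i}(g)=\sigma D_j(\varphi)\qquad\text{for } i=0,1 .
\end{equation}

The intersection of $\sigma D_j(\varphi)$ with $C$ is
$(C_\varphi\cap R)\cup\Delta$ if $*\in P_\varphi$, and $C_\varphi\cap R$ if
not. Since $R$ is a set of $N$, this is $|c_\varphi|$ for some
$c_\varphi\in C$. It is essential that $c_\varphi$ is the same for both
values of~$i$. The intersection of $\sigma D_j(\varphi)$ with $Y$ is
\[
B_i(\varphi)=\sigma(C_\varphi\cap\Delta)\cup\{g\in G:\pi_j(g)\in P_\varphi\}.
\]

Call $\varphi$ \emph{trivial} if either $P_\varphi=\emptyset$ and
$C_\varphi\subseteq R$, or $P_\varphi=P$ and $C\setminus C_\varphi\subseteq R$.
By Lemma~\ref{dichotomy}, a trivial formula has an abstract in $R$, namely
$(0,C_\varphi)$ or $(1,C\setminus C_\varphi)$. The next lemma finds room for
the other abstracts. It is here that the Russell paradox is avoided.

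\begin{lemma}\label{room}
Suppose that $\varphi$ is not trivial. Then
$D_0(\varphi)\ne\sigma D_1(\varphi)$. Moreover there are infinitely many
$g\in Z_0\cap Z_1$ such that, for both $i$, assigning $g$ the code
$(c_\varphi,B_i(\varphi))$ in $F_i$ gives it the profile $\pi_i(g)$.
\end{lemma}

\begin{proof}
If $P_\varphi$ is $\emptyset$ or $P$, the two classes differ on $\Delta$,
because $\varphi$ is not trivial. Otherwise they differ on~$G$.

The set $B_i(\varphi)$ is partial on $Y\setminus Z_i$, again because $\varphi$
is not trivial. On $Z_i$ it is empty if $P_\varphi=\emptyset$, full if
$P_\varphi=P$, and partial otherwise. So its shape $s$ does not depend on~$i$.
We need profiles $p_i=(c_\varphi,s,\iota_i)$ in $P$ such that
\[
\iota_i=1\quad\text{if and only if}\quad p_j\in P_\varphi ,
\]
for then every point $(p_0,p_1,n)$ is as required.

If $P_\varphi=\emptyset$, take $\iota_0=\iota_1=0$. If $P_\varphi=P$, take
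$\iota_0=\iota_1=1$. Otherwise $(c_\varphi,s,\iota)\in P$ for both values of
$\iota$. Let $f(\iota)$ be $1$ if this profile is in $P_\varphi$, and $0$ if
not. Every map $f\colon\{0,1\}\to\{0,1\}$ satisfies $f\circ f\circ f=f$. So
$\iota_0=f(0)$ and $\iota_1=f(f(0))$ satisfy $\iota_1=f(\iota_0)$ and
$\iota_0=f(\iota_1)$.
\end{proof}

\begin{lemma}\label{fields}
For each $i$ there is a countable atomless field $\bB_i$ of subsets of $Y$
that separates points, contains $Z_i$ and all the sets $B_i(\varphi)$, and has
the following property. Every member of $\bB_i$ that meets $Z_i$ has infinite
intersection with $\pi_i^{-1}(p)$ for each profile $p\ne *$.
\end{lemma}

\begin{proof}
Let $\bA$ be the countable field generated by $Z_i$ and the sets
$B_i(\varphi)$. A member of $\bA$ meets $\Delta'$ in a set
$\sigma(D\cap\Delta)$ with $D$ definable. On each of $Z_i$ and
$G\setminus Z_i$ it is given by a condition on $\pi_j$ alone. So $\bA$ has the
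stated intersection property, and its nonempty members are infinite by
Lemma~\ref{dichotomy}.

Choose subsets $X_0,X_1,\ldots$ of $Y$ by tossing a fair coin independently for
each set and each point. With probability one they separate points, and every
cell of finitely many of them has infinite intersection with every infinite
set of the form $A$ or $A\cap\pi_i^{-1}(p)$, where $A\in\bA$ and $p\in P$.
Indeed, these are countably many events of probability one. Fix such an
outcome, and let $\bB_i$ be generated by $\bA$ and the~$X_n$.

A nonempty member of $\bB_i$ includes a set $A\cap X$, where $A\in\bA$ is
nonempty and $X$ is such a cell. Any $X_n$ not used in $X$ splits this set, so
$\bB_i$ is atomless. If the member meets $Z_i$, we may take $A\subseteq Z_i$,
which gives the intersection property.
\end{proof}

\begin{theorem}\label{model}
There is a model of $\SDT$ whose pure sets form a structure isomorphic
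to~$V_\kappa$.
\end{theorem}

\begin{proof}
The frame $F_i$ will have the field $\bB_i$, and its map $t_i$ is determined
by~$\pi_i$. To \emph{settle} a point $y\in Y$ is to choose
$b_0(y)\in\bB_0$ and $b_1(y)\in\bB_1$ so that, in each $F_i$, it has a code of
the appropriate kind and the profile $\pi_i(y)$. Each $b_i(y)$ is required to
be partial on $Z_i$ or on its complement. Since $\bB_i$ is atomless, there are
infinitely many possible values for it.

List the following countably many tasks in a sequence, and carry them out in
turn. Each settles at most one new point.
\begin{enumerate}
\item[(1)] For each nontrivial $\varphi$, make sure that some point of $G$
satisfies~\eqref{goal}. If no settled point does, use an unsettled point from
Lemma~\ref{room}.
\item[(2)] For each $i$, each nonempty $B'\in\bB_i$ included in $Z_i$ or in
its complement, and each code $(c,B)$ of the corresponding kind, give this
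code in $F_i$ to an unsettled point of~$B'$. In the passive case any unsettled
point of the infinite set $B'$ will do. In the active case, either $B'\cap B$
or $B'\setminus B$ is nonempty. By Lemma~\ref{fields}, that set contains
infinitely many points with the required value of~$\pi_i$.
\item[(3)] For each $y\in Y$, settle $y$ if it is not yet settled.
\end{enumerate}
In tasks (2) and (3), at least one of the values $b_i(y)$ is free. When
$y\in G$, choose it so that $e_0(y)\ne e_1(y)$, and so that the pair
$(e_0(y),e_1(y))$ differs from that of each point of $G$ settled earlier. Only
finitely many values are excluded. The points settled in task (1) have these
two properties as well, the first by Lemma~\ref{room}.

By tasks (2) and (3), $F_0$ and $F_1$ are frames with the intended profiles. We
check the axioms in $(M,\in_0,\in_1)$.

The regular objects are exactly the elements of $R$. Indeed, the extension of
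an element of $R$ is the same in both frames and is invariant under~$\sigma$.
No point of $G$ is regular, by construction. If $x\in\Delta\cup\Delta'$, then
one extension of $x$ includes $G$ or is disjoint from it. The other comes from
a passive code, and so is a nonempty proper subset of~$G$.

Comprehension now holds, because trivial formulas have abstracts in $R$ and
task (1) provides the rest. The first clause of Weak Extensionality follows
from Lemma~\ref{framefacts}. So does the second when one of the objects lies in
$C\cup\sigma C$, and for two points of $G$ it holds by construction.

By Lemma~\ref{framefacts}, $[\Sigma]_0=C$ and $[\Sigma]_1=\sigma C$. Their
intersection is $R$, which gives the Singleton Axiom. If $[\varphi]_i$ meets
$[\Sigma]_i$, then $C_\varphi$ is nonempty. It is definable, so it meets $R$ by
elementarity. This gives Transfer.

For Regularity, suppose that both extensions of an object are included in $R$.
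By Lemma~\ref{framefacts} the object lies in $C\cap\sigma C=R$, and so is
$(0,a)$ with $a\in V_\kappa$. If $e_i(x)\subseteq a$, then by the same lemma
$x$ or $\sigma x$ is $(0,a')$ for a set $a'\subseteq a$ of~$N$. Then
$a'\in V_\kappa$, so $x\in R$.

Finally, the small objects are the pairs $(0,a)$ in $R$, and the structure
$\cR$ is definable in~$V_\kappa$. Inside $V_\kappa$, define
$\hat x=(0,\{\hat y:y\in x\})$ by recursion. By induction on rank in
$V_\kappa$, the map $x\mapsto\hat x$ is an isomorphism onto the pure sets.
\end{proof}

\begin{theorem}\label{conservative}
Let $\theta$ be a sentence of set theory. Then $\SDT$ proves the
relativization of $\theta$ to the pure sets if and only if $\ZF$
proves~$\theta$. In particular, $\SDT$ and $\ZF$ are equiconsistent.
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{zf}. If $\ZF$ does not prove $\theta$, choose
$N$ in Section~\ref{s7} to satisfy $\neg\theta$. Then $V_\kappa$ satisfies
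$\neg\theta$, and so do the pure sets of the model in Theorem~\ref{model}.
\end{proof}

\begin{corollary}
If $\ZF$ is consistent, then so is $\DEST$ without Mixed Extensionality.
\end{corollary}

\section{Conclusion}\label{s9}

Together with~\cite{h04}, Theorem~\ref{paradox} shows that all three of
Kisielewicz's systems are inconsistent. Theorem~\ref{conservative} shows that
the comprehension principle of the last one can nevertheless serve as the only
set-forming principle of a classical theory with a universal set and the
strength of $\ZF$.

The two results meet at the ordinals. In the model of Section~\ref{s8}, the
class of pure ordinals is the $0$-extension of the object $\hat\kappa$,
computed in $N$, and it is the $1$-extension of the different object
$\sigma\hat\kappa$. Each sense continues past the pure ordinals in its own way,
and the two continuations look alike. Mixed Extensionality forbids such a
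fork. It forces one sense to stop while the other goes on, and an abstract
containing all the ordinals can then tell in which sense it is being read.

Two questions remain. We used Transfer to obtain separation and replacement,
and we do not know how strong $\SDT$ is without it. One can also arrange $n$
membership relations in a cycle, with each providing extensions for the
classes defined by the next. For odd $n$ the Russell formula is already
contradictory. We do not know whether the analogue of Theorem~\ref{paradox}
holds for even $n>2$.

\end{document}
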